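\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Polymer overlaps without hypercontractivity]{Gaussian fluctuations of replica overlap without hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
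We give a short proof of the central limit theorem of Gu and Komorowski for the replica overlap of the Brownian directed polymer, in every dimension and throughout the low temperature regime. The theorem rests on the sublinear growth of the variance of the free energy, which we derive from shear invariance and the pigeonhole principle. The proof uses neither hypercontractivity nor the KPZ equation.
\bigskip

\noindent \textsc{Keywords:} directed polymer, shear invariance, superconcentration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Fix $d\geq1$, $\beta>0$ and a function $0\leq\phi\in C_c^\infty(\R^d)$. From a spacetime white noise $\eta$ on $\R_+\times\R^d$, form the environment $\xi$ and its spatial covariance $R$:
\[
\xi(t,x)=\int_{\R^d}\phi(x-y)\eta(t,y)dy,\qquad R(x)=\int_{\R^d}\phi(x+y)\phi(y)dy.
\]
Note that $0\leq R\leq R(0)$, and set $\kappa=\beta^2R(0)$. We write $\EE$ for the average over $\eta$, and $\E$ for the average over an independent standard Brownian motion $B$ in $\R^d$ with $B_0=0$. The energy collected by the path during a set of times $J$ is the Wiener integral
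\[
H_J(B)=\beta\int_J\xi(s,B_s)ds=\beta\int_J\int_{\R^d}\phi(B_s-y)\eta(s,y)dyds,
\]
taken in a version that is jointly measurable in $(\eta,B)$. The partition function and the polymer expectation are
\[
Z_T=\E\big[e^{H_{[0,T]}(B)-\kappa T/2}\big],\qquad
\hat\E_T[\Phi]=Z_T^{-1}\E\big[e^{H_{[0,T]}(B)-\kappa T/2}\,\Phi(B)\big].
\]
With $B,B'$ denoting two replicas, the overlap up to time $T$ is
\[
\cO_T=\int_0^T\hat\E_t^{\otimes2}[R(B_t-B'_t)]dt.
\]
By \cite[Proposition 2.6]{TR}, there is a constant $\gamma(\beta)\geq0$ such that
\begin{equation}\label{e.free}
T^{-1}\log Z_T\to-\gamma(\beta)\quad\text{almost surely, as }T\to\infty.
\end{equation}
One says that $\beta$ is in the \emph{low temperature regime} if $\gamma(\beta)>0$. The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Gu and Komorowski \cite{GK}]\label{t.main}
If $\gamma(\beta)>0$, then, as $T\to\infty$,
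\[
\frac{\cO_T-\EE\cO_T}{\sqrt T}\Rightarrow N\big(0,8\gamma(\beta)\beta^{-4}\big).
\]
\end{theorem}

\subsection{Motivation}
Gu and Komorowski observed that It\^o's formula and the martingale central limit theorem reduce Theorem~\ref{t.main} to the superconcentration estimate $\Var\log Z_T=o(T)$. We keep their reduction. All the difficulty lies in this estimate, and they proved it, with the bound $CT/\log T$, by adapting an argument of Chatterjee \cite{C1}. They pass to the KPZ equation, bound the spatial increments of its solution, replace the solution by a local average as in Benjamini--Kalai--Schramm \cite{BKS}, and apply Talagrand's $L^1$--$L^2$ inequality \cite{Tal}, a consequence of hypercontractivity. For related bounds in lattice models, see \cite{AZ,C,Gr}.

None of those four steps is needed here. Our argument has two parts.

(i) The Wiener chaos expansion represents $\Var\log Z_T$ as the total mass of a measure $\sigma$ on finite sets $S$ of times, and $\int|S|d\sigma\leq\kappa T$. Large sets therefore contribute little. A small set must have, shortly before its last point, a gap that is much longer than the distance from the gap to that point.

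(ii) Requiring $S$ to avoid an interval amounts to averaging over the noise in that interval. By shear invariance, averaging over a long gap spreads out the position of the polymer, and the short stretch of noise after the gap cannot concentrate it again. Sets with such a gap therefore contribute little as well.

Several of the ingredients have a history. The measure $\sigma$ is a version of the spectral measure used to study noise sensitivity \cite{BKS99}, and the link between superconcentration and high order chaos is developed in \cite{C}. Combining a shear of the environment with a tilt of the path is a classical device for polymers: see \cite{HF}, the account in \cite[Section 1.2]{DGL}, and \cite{BD}. Related shift arguments for minimal surfaces appear in \cite{DEHP,DEP}. For rotationally invariant first passage percolation, Basu, Sidoravicius and Sly \cite{BSS} obtain a polynomial gain in the variance through a long multiscale proof of chaos; see also \cite{AB}. We have not seen the gap argument (i)--(ii) elsewhere.

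Section~\ref{s.proof} recalls the reduction to superconcentration, and Section~\ref{s.super} contains the new argument. Section~\ref{s.discussion}, which is not needed for Theorem~\ref{t.main}, explains how to recover the rate $T/\log T$.

\section{Proof of the main result}\label{s.proof}

For a fixed path, $e^{H_{[0,t]}(B)-\kappa t/2}$ is an exponential martingale in the filtration of $\eta$. Averaging over the path gives $dZ_t=Z_tdM_t$, where
\[
M_T=\beta\int_0^T\int_{\R^d}\hat\E_t[\phi(B_t-y)]\,\eta(t,y)dydt.
\]
Since $\int\phi(x-y)\phi(x'-y)dy=R(x-x')$, we have $\la M\ra_T=\beta^2\cO_T\leq\kappa T$, and It\^o's formula yields
\begin{equation}\label{e.ito}
\log Z_T=M_T-\tfrac12\la M\ra_T=M_T-\tfrac12\beta^2\cO_T.
\end{equation}

\begin{lemma}\label{l.clt}
As $T\to\infty$, $M_T/\sqrt T\Rightarrow N(0,2\gamma(\beta))$.
\end{lemma}

\begin{proof}
We have $\EE M_T^2\leq\kappa T$, so \eqref{e.free} and \eqref{e.ito} show that $\la M\ra_T/T\to2\gamma(\beta)$ in probability. For $\lambda\in\R$, the martingale property of the stochastic exponential, which is bounded here, gives
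\[
\EE\exp\Big(\frac{i\lambda M_T}{\sqrt T}+\frac{\lambda^2\la M\ra_T}{2T}\Big)=1.
\]
As $\la M\ra_T/T\leq\kappa$, bounded convergence implies $\EE e^{i\lambda M_T/\sqrt T}\to e^{-\lambda^2\gamma(\beta)}$.
\end{proof}

The other ingredient is proved in Section~\ref{s.super}.

\begin{theorem}\label{t.super}
For every $\beta>0$, $T^{-1}\Var\log Z_T\to0$ as $T\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Centering \eqref{e.ito}, we find
\[
\frac{\cO_T-\EE\cO_T}{\sqrt T}=\frac2{\beta^2}\cdot\frac{M_T}{\sqrt T}-\frac2{\beta^2}\cdot\frac{\log Z_T-\EE\log Z_T}{\sqrt T}.
\]
The first term converges in law to $N(0,8\gamma(\beta)\beta^{-4})$ by Lemma~\ref{l.clt}. The second tends to zero in $L^2$ by Theorem~\ref{t.super}.
\end{proof}

\section{Superconcentration of the free energy}\label{s.super}

Write $F=\log Z_T$ and $\alpha=d/(d+2)$. Constants $C$ depend only on $d,\beta,\phi$, and $\|\cdot\|_p$ is the $L^p$ norm with respect to the noise. For a set of times $A$, let $\EE_A$ denote the average over the noise at times in $A$, with the rest of the noise held fixed.

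\subsection{The chaos expansion}

Let $\D$ be the Malliavin derivative with respect to $\eta$. By Jensen's inequality, $Z_T$ and $1/Z_T$ have moments of every order. The chain rule therefore applies to $F$ and gives
\begin{equation}\label{e.DF}
\D_{t,y}F=\beta\,\hat\E_T[\phi(B_t-y)],\qquad t\in[0,T],\ y\in\R^d.
\end{equation}
The quantity to be estimated is
\[
Q(t,A)=\int_{\R^d}\|\EE_A\D_{t,y}F\|_2^2\,dy.
\]
Another application of Jensen's inequality gives, for every $A$,
\begin{equation}\label{e.trivial}
Q(t,A)\leq\beta^2\int_{\R^d}\EE\hat\E_T[\phi(B_t-y)^2]dy=\kappa.
\end{equation}

Expand $F=\EE F+\sum_{m\geq1}\cI_m(f_m)$ in multiple Wiener integrals, where $f_m$ is a symmetric function of $m$ points $z_i=(t_i,y_i)\in[0,T]\times\R^d$. We use three textbook facts \cite[Sections 1.1--1.2]{Nu}:
\begin{enumerate}
\item[(a)] integrals of different orders are orthogonal, and $\|\cI_m(f)\|_2^2=m!\int f^2$ for symmetric $f$;
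\item[(b)] $\D_zF=\sum_{m\geq1}m\,\cI_{m-1}(f_m(\cdot,z))$;
\item[(c)] $\EE_A$ multiplies each kernel by the indicator that none of its time variables belongs to $A$.
\end{enumerate}
Define a measure $\sigma$ on nonempty finite sets $S\subset[0,T]$ by
\[
\int\Phi(S)\,\sigma(dS)=\sum_{m\geq1}m!\int\Phi(\{t_1,\dots,t_m\})\,f_m^2\,dz_1\cdots dz_m.
\]
By (a), the total mass of $\sigma$ is $\Var F$.

\begin{lemma}\label{l.count}
For any measurable family of time sets $A_t$ with $t\notin A_t$,
\[
\int\#\{t\in S:\ S\cap A_t=\emptyset\}\,\sigma(dS)=\int_0^TQ(t,A_t)dt.
\]
In particular, taking $A_t=\emptyset$, we have $\int|S|\,\sigma(dS)\leq\kappa T$.
\end{lemma}

\begin{proof}
Both sides equal
\[
\sum_{m\geq1}m\cdot m!\int\mathbf 1\{t_1,\dots,t_{m-1}\notin A_{t_m}\}\,f_m^2\,dz_1\cdots dz_m.
\]
For the left side, this is because $f_m$ is symmetric and the $t_i$ are distinct almost everywhere. For the right side, it follows from (a)--(c). The last assertion uses \eqref{e.trivial}.
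\end{proof}

\subsection{Shear invariance}

In this subsection we fix $0\leq a<b\leq t\leq T$ and put
\[
A=(a,b)\cup(t,T],\qquad J=[b,t],\qquad J^c=[0,T]\setminus J,\qquad n=b-a.
\]
Thus we average over a gap of length $n$ and over the future of $t$, and $J$ is the stretch between the two. Our aim is the following improvement of \eqref{e.trivial}.

\begin{proposition}\label{p.gap}
We have $Q(t,A)\leq Ce^{4\kappa(t-b)}(b-a)^{-\alpha}$.
\end{proposition}

We first switch off the noise on $J$. Define
\[
\mu[\Phi]=\frac{\E[e^{H_{J^c}(B)}\Phi(B)]}{\E[e^{H_{J^c}(B)}]},\qquad p(y)=\EE_A\,\mu[\phi(B_t-y)].
\]
The function $p$ depends only on the noise before time $a$, and $\int p=\int\phi$.

\begin{lemma}\label{l.shear}
For each $y\in\R^d$, almost surely, $p(y)\leq Cn^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $g(y)=\EE_A\log\mu[1+\phi(B_t-y)]$. Since $u/(1+u)\leq\log(1+u)\leq u$ for $u\geq0$,
\begin{equation}\label{e.gp}
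\frac{p}{1+\max\phi}\leq g\leq p.
\end{equation}
Given $x\in\R^d$, let $\psi$ be the continuous path that equals $0$ on $[0,a]$, is affine on $[a,b]$, and equals $x$ on $[b,T]$. The Cameron--Martin formula gives
\begin{multline*}
\E\big[e^{H_{J^c}(B)}\big(1+\phi(B_t-y-x)\big)\big]\\
=e^{-|x|^2/(2n)}\,\E\big[e^{H_{J^c}(B+\psi)}\big(1+\phi(B_t-y)\big)e^{-x\cdot(B_b-B_a)/n}\big].
\end{multline*}
Now $H_{J^c}(B+\psi)$ is $H_{J^c}(B)$ computed in the sheared noise $\eta(s,\cdot+\psi(s))$. This is again a white noise, and it agrees with $\eta$ up to time $a$. Since $J^c=[0,a]\cup A$, we may drop $\psi$ after taking logarithms and applying $\EE_A$. Subtracting $\EE_A\log\E[e^{H_{J^c}(B)}]$ from both sides, we obtain
\[
g(y+x)+\frac{|x|^2}{2n}=\EE_A\log\mu\big[\big(1+\phi(B_t-y)\big)e^{-x\cdot(B_b-B_a)/n}\big].
\]
The right side is convex in $x$, by H\"older's inequality. Its value at $x=0$ is therefore at most its average over $[-r,r]^d$. As $0\leq g\leq p$ and $\int p=\int\phi$, this gives
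\[
g(y)\leq\frac{\int\phi}{(2r)^d}+\frac{dr^2}{6n}.
\]
Choose $r=n^{1/(d+2)}$ and use \eqref{e.gp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.gap}]
Let $Y=H_J(B)-H_J(B')$. For fixed paths, $Y$ is a centered Gaussian variable that depends only on the noise on $J$. Its variance is at most $2\kappa(t-b)$ because $R\geq0$, so $\EE_Je^{2Y}\leq e^{4\kappa(t-b)}$. By \eqref{e.DF} and Jensen's inequality $1/\mu[e^{H_J}]\leq\mu[e^{-H_J}]$,
\[
0\leq\D_{t,y}F=\beta\,\frac{\mu[\phi(B_t-y)e^{H_J}]}{\mu[e^{H_J}]}\leq\beta\,\mu^{\otimes2}\big[\phi(B_t-y)e^Y\big].
\]
Applying $\EE_A$ and then the Cauchy--Schwarz inequality, we get
\[
(\EE_A\D_{t,y}F)^2\leq\beta^2p(y)\,\EE_A\,\mu^{\otimes2}\big[\phi(B_t-y)e^{2Y}\big].
\]
Neither $\mu$ nor $p$ involves the noise on $J$. Hence
\[
\EE_J\big[(\EE_A\D_{t,y}F)^2\big]\leq\beta^2e^{4\kappa(t-b)}p(y)^2.
\]
Take the expectation, bound one factor $p(y)$ by Lemma~\ref{l.shear}, and integrate the other in $y$.
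\end{proof}

\subsection{The pigeonhole argument}

It remains to find a long gap in every small set.

\begin{proof}[Proof of Theorem~\ref{t.super}]
Fix an integer $K\geq1$. With $C$ as in Proposition~\ref{p.gap}, choose successively $0=L_0<L_1<\dots<L_K$, independent of $T$, such that
\[
Ce^{4\kappa L_j}(L_{j+1}-L_j)^{-\alpha}\leq K^{-2},\qquad 0\leq j<K.
\]
Let $A_t^j$ be the part of $(t-L_{j+1},t-L_j)\cup(t,T]$ that lies in $[0,T]$. Then $Q(t,A_t^j)\leq K^{-2}$ for $t\geq L_K$ by Proposition~\ref{p.gap}, and $Q(t,A_t^j)\leq\kappa$ for all $t$ by \eqref{e.trivial}.

Every nonempty finite set $S\subset[0,T]$ satisfies
\[
1\leq\frac{|S|}{K}+\sum_{j=0}^{K-1}\#\{t\in S:\ S\cap A_t^j=\emptyset\}.
\]
Indeed, this is clear if $|S|\geq K$. Otherwise, with $t=\max S$, the set $S$ misses one of the $K$ disjoint intervals $(t-L_{j+1},t-L_j)$, and it also misses $(t,T]$. Integrating against $\sigma$ and using Lemma~\ref{l.count}, we conclude that
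\[
\Var F\leq\frac{\kappa T}{K}+K\Big(\kappa L_K+\frac{T}{K^2}\Big).
\]
Thus $\limsup_{T\to\infty}T^{-1}\Var\log Z_T\leq(\kappa+1)/K$, and $K$ is arbitrary.
\end{proof}

\section{Further discussion}\label{s.discussion}

The scales $L_j$ grow very quickly, so the proof above gives a poor rate in Theorem~\ref{t.super}. The rate plays no role in Theorem~\ref{t.main}. If one does allow hypercontractivity, Lemma~\ref{l.shear} alone recovers the bound $CT/\log T$ of \cite{GK}, still without the KPZ equation or a local average of the free energy.

To see this, put $G=\D_{t,y}F$. Then $G$ is nonnegative and bounded, $\int\EE G\,dy=\beta\int\phi$, and Lemma~\ref{l.shear} with $a=0$ and $b=t$ gives $\EE G\leq Ct^{-\alpha}$. Let $\cP_r$ be the Ornstein--Uhlenbeck semigroup, which multiplies the $m$th chaos by $e^{-mr}$. Nelson's inequality \cite[Section 1.4]{Nu} states that $\|\cP_{r/2}G\|_2\leq\|G\|_{1+e^{-r}}$. Hence $\|\cP_{r/2}G\|_2^2\leq C(\EE G)^{1+\tanh(r/2)}$, and by (a) and (b), for $T\geq2$,
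\begin{align*}
\Var F&=\int_0^\infty e^{-r}\int_0^T\int_{\R^d}\|\cP_{r/2}\D_{t,y}F\|_2^2\,dydtdr\\
&\leq C\int_0^\infty e^{-r}\,T^{1-\alpha\tanh(r/2)}dr\leq\frac{CT}{\log T}.
\end{align*}

Two limitations should be mentioned. Lemma~\ref{l.shear} relies on exact shear invariance, so it does not apply as it stands to lattice polymers. Also, our proof still passes through superconcentration. It does not answer the question, raised in \cite[Section 4]{GK}, of deriving Theorem~\ref{t.main} from mixing properties of the endpoint distribution.

\begin{thebibliography}{99}

\bibitem{AZ} K.~S. Alexander and N. Zygouras, \emph{Subgaussian concentration and rates of convergence in directed polymers}, Electron. J. Probab. \textbf{18} (2013), no.~5, 1--28.

\bibitem{AB} S. Armstrong and A. Bou-Rabee, \emph{Fluctuation bounds for rotationally invariant first-passage percolation}, arXiv:2610.42124.

\bibitem{BD} Y. Bakhtin and D. Dow, \emph{Differentiability of the shape function for directed polymers in continuous space}, arXiv:2303.04224.

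\bibitem{BSS} R. Basu, V. Sidoravicius and A. Sly, \emph{Rotationally invariant first passage percolation: Breaking the $n/\log n$ variance barrier}, arXiv:2604.01214.

\bibitem{BKS99} I. Benjamini, G. Kalai and O. Schramm, \emph{Noise sensitivity of Boolean functions and applications to percolation}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 5--43.

\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, \emph{First passage percolation has sublinear distance variance}, Ann. Probab. \textbf{31} (2003), 1970--1978.

\bibitem{C} S. Chatterjee, \emph{Superconcentration and related topics}, Springer, 2014.

\bibitem{C1} S. Chatterjee, \emph{Superconcentration in surface growth}, arXiv:2103.09199.

\bibitem{DEHP} B. Dembin, D. Elboim, D. Hadas and R. Peled, \emph{Minimal surfaces in random environment}, arXiv:2401.06768.

\bibitem{DEP} B. Dembin, D. Elboim and R. Peled, \emph{Minimal surfaces in strongly correlated random environments}, arXiv:2504.10379.

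\bibitem{DGL} A. Dunlap, Y. Gu and L. Li, \emph{Localization length of the $1+1$ continuum directed random polymer}, arXiv:2211.07318.

\bibitem{Gr} B.~T. Graham, \emph{Sublinear variance for directed last-passage percolation}, J. Theoret. Probab. \textbf{25} (2012), 687--702.

\bibitem{GK} Y. Gu and T. Komorowski, \emph{Gaussian fluctuations of replica overlap in directed polymers}, arXiv:2201.07097.

\bibitem{HF} T. Hwa and D.~S. Fisher, \emph{Anomalous fluctuations of directed polymers in random media}, Phys. Rev. B \textbf{49} (1994), 3136--3154.

\bibitem{Nu} D. Nualart, \emph{The Malliavin calculus and related topics}, 2nd ed., Springer, 2006.

\bibitem{TR} C. Rovira and S. Tindel, \emph{On the Brownian-directed polymer in a Gaussian random environment}, J. Funct. Anal. \textbf{222} (2005), 178--201.

\bibitem{Tal} M. Talagrand, \emph{On Russo's approximate zero-one law}, Ann. Probab. \textbf{22} (1994), 1576--1587.

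\end{thebibliography}

\end{document}
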